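\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\I}{\mathcal I}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cn}{\mathfrak n}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[The Dirichlet-to-Neumann Operator on a Branched Network]
{High-Frequency Dimension Reduction for the Dirichlet-to-Neumann Operator on a Branched Periodic Network}
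\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the problem $-\Delta u=\lambda\,\delta_{\I}u$, where $\I$ is a periodic planar graph. It is the limit model for photonic crystals with thin high-contrast walls. Kuchment and Kunyansky observed numerically, for symmetric networks, that its spectrum is very close to that of a differential operator on the graph. We prove a reduction of this kind for junctions with any number of branches and arbitrary positive angles. The vertex conditions come from a node layer, which we construct by factorizing an explicit positive matrix function. The far field of this layer is compensated by a bulk corrector, and an index computation fixes the numbering of the eigenvalues. For straight edges without loose ends, the $n$-th Bloch eigenvalue is approximated with error $\mathcal O(n^{-2\pi/\alpha_*})$, uniformly in the quasimomentum, where $\alpha_*$ is the largest angle of the graph. Loose ends and curved edges are treated with weaker rates. We also obtain a closed formula for the scattering matrix of a regular junction, a dichotomy for spectral gaps, and the high-frequency band structure of the honeycomb.
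\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Networks of thin walls made of a dense material guide waves in many periodic media, such as two-dimensional photonic crystals and acoustic composites. When the walls collapse to a graph $\I\subset\R^2$ and the contrast grows inversely to their thickness, the modes carried by the walls are governed by
\begin{equation}\label{main-eq}
-\Delta u=\lambda\,\delta_{\I}\,u\quad\text{in }\R^2,
\end{equation}
where $\delta_\I$ is arc length on $\I$. This model is due to Figotin and Kuchment \cite{FK96,FK98}; see also the survey \cite{Ku01}. It is the eigenvalue problem for a Dirichlet-to-Neumann operator on $\I$. The operator is nonlocal, and at the vertices it is not pseudodifferential.

The square lattice can be handled by separation of variables \cite{FK96}. Kuchment and Kunyansky \cite{KK99,KK02} computed the spectrum of \eqref{main-eq} for other networks. For symmetric junctions they proposed to replace it by ordinary differential equations on the edges, coupled at the vertices, and they found remarkable numerical agreement. Two questions arise from their work. Which vertex conditions belong to a general junction? Does the resulting problem on the graph really approximate the spectrum?

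Rigorous results exist for the related Steklov problem, in which the spectral condition is imposed on the boundary of a single domain. Levitin, Parnovski, Polterovich and Sher \cite{LPPS1,LPPS2} used the sloping-beach solutions of Peters \cite{Pe50} to approximate the Steklov spectrum of a curvilinear polygon, with angles less than $\pi$, by that of a quantum graph. Galkowski, Malagutti and Wang \cite{GMW} recently developed a scattering theory for the Dirichlet-to-Neumann map and treated all Lipschitz curvilinear polygons. They compare the spectrum with that of a first-order operator on the boundary, and they reach the order $2\pi/\alpha_*$ up to an arbitrarily small loss. They also note that their methods should apply to some interface problems.

In these spectral asymptotics exactly two arcs meet at each corner, and reflection reduces the model corner to scalar problems. As far as we know, the two questions above have remained open for \emph{branched} graphs, where no such reduction is available. We answer both.

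Our scheme is the one that Mel'nyk and Rohde \cite{MR} introduced for reactive transport in a bulk domain with a branched thin fracture. There, a node layer determines the coupling condition at the vertex, corner layers are analysed in logarithmic polar coordinates, and their far fields are neutralized by bulk correctors. Here the small parameter is the wavelength $1/\mu$, where $\lambda=2\mu$, and the argument has four parts.

(i) Along each edge the solution is a sum of two surface waves that travel in opposite directions.

(ii) At distance $\mathcal O(1/\mu)$ from a vertex $v$ a \emph{node layer} forms. Its Mellin transform solves a matrix difference equation, which we turn into a Riemann--Hilbert problem with a positive definite jump. The solution gives a unitary matrix $S_v$ that depends only on the angles at $v$.

(iii) In a sector of opening $\alpha$ the node layer decays only like $r^{-\pi/\alpha}$. A \emph{bulk corrector} in the faces of the graph compensates this far field.

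(iv) The approximate eigenfunctions are the image of an orthonormal basis under a Fredholm operator. We compute its index, which shows that no eigenvalue is missed and fixes the numbering.

The main result is Theorem~\ref{thm}. It states that the Bloch eigenvalues of \eqref{main-eq} satisfy
\[
\lambda_n(k)=2\mu_n(k)+\mathcal O(n^{-\beta})
\]
uniformly in the quasimomentum $k$. The numbers $\mu_n(k)$ are the roots of a finite determinant built from the edge lengths and the matrices $S_v$. For straight edges without loose ends, $\beta=2\pi/\alpha_*$. The form of this statement is modelled on \cite{LPPS2,GMW}. The new ingredients are the solution of the branched node problem and the index argument.

Section~\ref{S2} describes the geometry and the spectral problem. Section~\ref{S3} constructs the node layer and derives the limit problem on the graph. Section~\ref{S4} assembles the approximation, estimates its residuals, and proves the main theorem and its corollaries. Section~\ref{S5} discusses the scope of the results.

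\section{Problem statement}\label{S2}

\subsection{Structure of the network}

We identify $\R^2$ with $\C$. Let $\mathcal L$ be a lattice, and let $\I$ be a nonempty $\mathcal L$-periodic graph without isolated vertices. Modulo $\mathcal L$ it has finitely many vertices $v$ and $\mathsf m$ edges $e$. The edges have lengths $\ell_e$, and $L=\sum_e\ell_e$. Sums over vertices or edges, and integrals of periodic quantities, are taken over one period. We make two assumptions.

\begin{description}
\item[A1] The edges are simple regular $C^\infty$ arcs that meet only at their ends. The edges leaving a vertex have pairwise distinct tangent directions.
\item[A2] Either (S) all edges are straight, or (C) no vertex has degree one.
\end{description}

At a vertex of degree $d=d_v$, let $\theta_1<\dots<\theta_d<\theta_{d+1}=\theta_1+2\pi$ be the tangent directions. The angles are $\alpha_j=\alpha_{v,j}=\theta_{j+1}-\theta_j$, with $j$ taken modulo $d$. A loose end has the single angle $2\pi$. Put
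\[
\alpha_*=\max_{v,j}\alpha_{v,j},\qquad a=\frac{\pi}{\alpha_*}\ge\frac12,\qquad
c_\I=-\sum_{v,j}\frac{\pi^2-\alpha_{v,j}^2}{12\pi\alpha_{v,j}} .
\]
The order of the error will be
\begin{equation}\label{beta}
\beta=2a\quad\text{in case (S)},\qquad \beta=\min\{1,\,2a-1\}\quad\text{in case (C)}.
\end{equation}
There are two borderline situations: case (S) with $\alpha_*=2\pi$, and case (C) with $\alpha_*=\pi$. In these, $\beta$ denotes an arbitrary number in $(0,1)$.

\subsection{The spectral problem}

For $k\in\R^2$, let $H^1_k$ consist of the functions $u\in H^1_{loc}(\R^2)$ with $u(x+p)=e^{ik\cdot p}u(x)$ for all $p\in\mathcal L$. The space $L^2(\I)$ consists of functions on $\I$ with the same property. The trace and Poincar\'e inequalities for the periodic function $|u|$ give
\begin{equation}\label{trace}
\|u\|_{L^4(\I)}\le C\|u\|_{H^1},\qquad
\|u\|_{H^1}\le C\big(\|\nabla u\|_{L^2}+\|u\|_{L^2(\I)}\big).
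\end{equation}

\begin{definition}
A number $\lambda$ is a \emph{Bloch eigenvalue} of \eqref{main-eq} if there is a nonzero $u\in H^1_k$ such that
$\int\nabla u\cdot\nabla\bar\psi\,dx=\lambda\int_\I u\bar\psi\,ds$ for all $\psi\in H^1_k$.
\end{definition}

For the trace $\varphi$ on $\I$ of a function in $H^1_k$, let $\mathcal H\varphi\in H^1_k$ be its extension that is harmonic off $\I$. By \eqref{trace}, the form
\[
\mathfrak a[\varphi,\psi]=\int\nabla\mathcal H\varphi\cdot\nabla\overline{\mathcal H\psi}\,dx
\]
is closed in $L^2(\I)$. It defines the Dirichlet-to-Neumann operator $\mathcal N_k$, which has compact resolvent. Its eigenvalues $0\le\lambda_1(k)\le\lambda_2(k)\le\dots$ are the Bloch eigenvalues, and they are continuous in $k$ by the min--max principle. The spectrum of the periodic problem is $\sigma_\I=\bigcup_{n,k}\{\lambda_n(k)\}$.

Our aims are to
\begin{itemize}
\item derive the vertex conditions of the limit problem on $\I$;
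\item approximate $\lambda_n(k)$ as $n\to\infty$, with the correct index $n$;
\item describe $\sigma_\I$ at high frequency.
\end{itemize}

\begin{remark}
Positive constants $C$, $c$ and $\epsilon$ may change from line to line. They do not depend on $n$, $\mu$ or $k$.
\end{remark}

\section{Formal asymptotic analysis}\label{S3}

\subsection{Analysis along the edges}\label{S31}

Near a straight edge, with longitudinal coordinate $s$ and transversal coordinate $y$, the waves $e^{\pm i\mu s-\mu|y|}$ solve \eqref{main-eq} with $\lambda=2\mu$. Near a curved edge with arc-length parametrization $\gamma$, we define $\zeta_e(x)=s+iy$ by
\[
x=\gamma(s)+iy\,\gamma'(s)-\tfrac12y^2\gamma''(s).
\]
Since $\partial_yx-i\partial_sx=\mathcal O(y^2)$, these coordinates are conformal up to $\mathcal O(y^2)$.

For a diffeomorphism $\Psi$ put $G_\Psi=|\det\nabla\Psi|\,(\nabla\Psi^T\nabla\Psi)^{-1}$. Thus $G_{\zeta_e}=I+\mathcal O(y^2)$. Suppose that $\Psi$ preserves arc length on $\I$, and that $u$ solves \eqref{main-eq} with $\lambda=2\mu$ for the graph $\Psi(\I)$. Then $U=u\circ\Psi$ satisfies
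\begin{equation}\label{res-loc}
\mathcal R(U,\psi):=\int\nabla U\cdot\nabla\bar\psi\,dx-2\mu\int_\I U\bar\psi\,ds
=\int(I-G_\Psi)\nabla U\cdot\nabla\bar\psi\,dx
\end{equation}
for all $\psi$ supported in the domain of $\Psi$.

\subsection{Node-layer part of the approximation}

Fix a vertex $v$. In the variable $\xi=\mu(x-v)=re^{i\theta}$ the graph becomes, as $\mu\to\infty$, the star $\Xi$ of the rays $\theta=\theta_j$. The node layer must solve
\begin{equation}\label{node}
-\Delta\mathcal K=2\,\delta_\Xi\,\mathcal K\quad\text{in }\R^2 .
\end{equation}

\subsubsection{Reduction to a factorization problem}

We use the Mellin transform $\tilde u(z)=\int_0^\infty u(r)r^{z-1}dr$ and write $\tau=\Im z$. Extend the values $r^{-z}c_j$ on the rays harmonically into the sectors. The two outward normal derivatives on the $j$-th ray then add up to $r^{-z-1}(M(z)c)_j$, where
\[
(M(z)c)_j=z\,\frac{c_j\cos z\alpha_j-c_{j+1}}{\sin z\alpha_j}
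+z\,\frac{c_j\cos z\alpha_{j-1}-c_{j-1}}{\sin z\alpha_{j-1}} .
\]
So \eqref{node} corresponds to the difference equation
\begin{equation}\label{diff}
M(z)Z(z)=2Z(z+1)
\end{equation}
for the transform $Z$ of the trace. Scalar equations of this type are classical in wedge problems \cite{Ma58}.

The matrix $M$ is even in $z$ and holomorphic for $|\Re z|<a$. In vertical strips,
\begin{equation}\label{Minf}
M(z)=\mp2iz\big(I+\mathcal O(e^{-c|\tau|})\big)\quad\text{as }\tau\to\pm\infty .
\end{equation}
Let $\Pi$ be the orthogonal projection of $\C^d$ onto the constant vectors, and let $\Pi'=I-\Pi$. We seek a $d\times d$ matrix solution of \eqref{diff} in the form
\begin{equation}\label{Z}
Z(z)=2\Gamma(z)B(z)F(z),\qquad B(z)=\cos\tfrac{\pi z}2\,\Pi+\sin\tfrac{\pi z}2\,\Pi' .
\end{equation}
Then \eqref{diff} becomes
\begin{equation}\label{RH}
F(z+1)=A(z)F(z),\qquad A(z)=\frac1{2z}B(z+1)^{-1}M(z)B(z).
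\end{equation}

We use the following theorem of Gohberg and Krein \cite{GK}; see \cite{CG} for its H\"older version.

\smallskip
\emph{A H\"older continuous, positive definite matrix function $G$ on the circle $\R\cup\{\infty\}$ can be written as $G=G_-G_+^{-1}$. Here $G_+$ and $G_-$ are holomorphic in the upper and the lower half-plane respectively, and they are H\"older continuous and invertible up to the boundary, including $\infty$. They are unique up to a common constant right factor.}

\begin{proposition}\label{P-F}
In a strip $-\epsilon<\Re z<1+\epsilon$, equation \eqref{RH} has a holomorphic invertible solution such that
\[
F(z)=F(\pm i\infty)+\mathcal O(e^{-c|\tau|})\ \text{ as }\tau\to\pm\infty,
\qquad F(+i\infty)=\Pi-i\Pi' .
\]
It is unique, and it is unitary on the line $\Re z=\frac12$.
\end{proposition}

\begin{proof}
For real $\tau$,
\[
\langle M(i\tau)c,c\rangle=\int_0^{2\pi}\big(|h'|^2+\tau^2|h|^2\big)\,d\theta,
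\]
where $h(\theta_j)=c_j$ and $h''=\tau^2h$ between the points $\theta_j$. Hence $M(i\tau)>0$ for $\tau\ne0$, while $M(0)\ge0$ has kernel $\Ran\Pi$. Direct multiplication gives
\begin{equation}\label{Apos}
A(i\tau)=\frac{B(i\tau)^*M(i\tau)B(i\tau)}{\tau\sinh\pi\tau}>0,\qquad\tau\ne0 .
\end{equation}
Since $M$ is even, $M(z)\Pi$ and $\Pi M(z)$ are $\mathcal O(z^2)$. Moreover, $\Pi M(i\tau)\Pi=(2\pi\tau^2/d+\mathcal O(\tau^4))\Pi$. Thus $A$ is regular at $0$, and $A(0)=\frac2d\Pi+\frac\pi4M(0)>0$. By \eqref{Minf}, $A=I+\mathcal O(e^{-c|\tau|})$. So $A$ is holomorphic and invertible in a strip $|\Re z|<\epsilon$.

Put $G(w)=A(i\tau)$ for $w=e^{-2\pi\tau}>0$, and $G(w)=I$ for $w\le0$. This function is positive definite and H\"older continuous, also at $0$ and $\infty$. Its factors $G_\pm$ agree on the negative axis. We may therefore define
\[
F(z)=G_+(e^{2\pi iz})\ \text{ for }0\le\Re z\le\tfrac12,\qquad
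F(z)=G_-(e^{2\pi iz})\ \text{ for }\tfrac12\le\Re z\le1 .
\]
Then $F(1+i\tau)=A(i\tau)F(i\tau)$, and \eqref{RH} continues $F$ to a wider strip. H\"older continuity at $w=0$ and $w=\infty$ gives the exponential convergence. The normalization at $+i\infty$ fixes the free right factor.

The function $F(1-\bar z)^*F(z)$ is bounded and holomorphic for $0\le\Re z\le1$. At both $z=i\tau$ and $z=1+i\tau$ it equals $F(i\tau)^*A(i\tau)F(i\tau)$. So it extends to a bounded periodic entire function and is constant. Its limit at $+i\infty$ is $I$. Taking $\Re z=\frac12$ proves unitarity.
\end{proof}

\begin{definition}\label{D-S}
The \emph{scattering matrix} of the vertex is the unitary matrix
\[
S=S_v=(\Pi-i\Pi')\,F(-i\infty).
\]
It depends only on the angles $\alpha_1,\dots,\alpha_d$.
\end{definition}

\subsubsection{Behavior of the node layer}

Let $\kappa$ be an even smooth cut-off function on the circle that equals $1$ near $0$. We take its support in $|\theta|<\frac14\min\{\pi,\alpha_1,\dots,\alpha_d\}$. Write $e^{-i\theta_j}\xi=s_j+iy_j$.

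\begin{proposition}\label{P-node}
For every $c\in\C^d$, problem \eqref{node} has a solution $\mathcal K_c\in H^1_{loc}(\R^2)$, linear in $c$, of the form
\begin{equation}\label{K}
\mathcal K_c=\sum_j\kappa(\theta-\theta_j)\,e^{-|y_j|}\big(c_je^{-is_j}+(Sc)_je^{is_j}\big)+\mathcal T_c .
\end{equation}
It is smooth in each closed sector away from the origin. For $|c|\le1$,
\begin{equation}\label{Kest}
\begin{aligned}
&|\mathcal K_c|\le C,\quad|\nabla\mathcal K_c|\le Cr^{\epsilon-1}&&\text{for }r\le1,\\
&|\nabla^p\mathcal T_c|\le C_p\,r^{-a-p}\quad(p=0,1,\dots)&&\text{for }r\ge1 .
\end{aligned}
\end{equation}
The trace of $\mathcal T_c$ on $\Xi$ is $\rho(r)c$, where $\rho$ and $r\rho'$ belong to $L^2(\R_+)$ and
\begin{equation}\label{rho}
\tilde\rho(z)=Z(z)-\Gamma(z)\big(e^{-i\pi z/2}I+e^{i\pi z/2}S\big).
\end{equation}
\end{proposition}

\begin{proof}
Equation \eqref{diff} continues $Z$ to the strip $-\epsilon<\Re z<1+a$. Its only pole there is a simple one at $0$, and the residue has range in $\Ran\Pi$. By Proposition~\ref{P-F}, \eqref{Minf} and Stirling's formula, the function \eqref{rho} is $\mathcal O(e^{-c|\tau|})$ in closed substrips.

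Consider the $j$-th sector. Put $\alpha=\alpha_j$ and $\vartheta=\theta-\theta_j$. For $0<\vartheta<\alpha$ define
\[
\mathcal K_c=\frac1{2\pi i}\int_{\Re z=1/4}
\frac{(Zc)_j\sin z(\alpha-\vartheta)+(Zc)_{j+1}\sin z\vartheta}{\sin z\alpha}\;r^{-z}\,dz .
\]
The integrand decays exponentially, so $\mathcal K_c$ is harmonic in the open sector.

The wave in \eqref{K} that belongs to the $j$-th ray has the Mellin transform
\[
\kappa(\vartheta)\,\Gamma(z)\big(e^{-i\pi z/2+i\vartheta z}c_j+e^{i\pi z/2-i\vartheta z}(Sc)_j\big).
\]
The wave of the next ray is analogous, with $\alpha-\vartheta$ in place of $\vartheta$. Subtract both from the fraction in the integrand, and call the result $t(z,\vartheta)$. We have
\[
\frac{\sin z(\alpha-\vartheta)}{\sin z\alpha}=e^{\pm i\vartheta z}+\mathcal O(e^{-\alpha|\tau|})\quad\text{as }\tau\to\pm\infty .
\]
Together with the bound for $\tilde\rho$, this shows that $t$ and all its $\vartheta$-derivatives are $\mathcal O(e^{-c|\tau|})$, uniformly for $0\le\vartheta\le\alpha$. Hence $\mathcal T_c$, the inverse transform of $t$, is smooth in the closed sector for $r>0$.

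We now check the conditions on the rays. Since $t(z,0)=(\tilde\rho(z)c)_j$, the function $\mathcal K_c$ is continuous across them. The waves satisfy the jump condition in \eqref{node} exactly. The sum of the outward normal derivatives of $\mathcal T_c$ is $r^{-1}$ times the inverse transform of
\[
M(z)Z(z)c-2\Gamma(z+1)\big(e^{-i\pi(z+1)/2}c+e^{i\pi(z+1)/2}Sc\big)=2\tilde\rho(z+1)c .
\]
As $\tilde\rho$ is holomorphic for $\frac14\le\Re z\le\frac54$, this sum equals $2\rho(r)c$. So the jump condition holds.

Move the contour for $\mathcal T_c$ to $\Re z=a+\epsilon$. It crosses at most a simple pole at $z=a$, and we obtain the second line of \eqref{Kest}.

Next move it to $\Re z=-\frac\epsilon2$. The residue of $t$ at $0$ is a constant minus the limit of the waves as $r\to0$. Thus $\mathcal K_c$ equals a constant plus $\mathcal O(r^{\epsilon/2})$, with the corresponding bound for the gradient. This gives the first line of \eqref{Kest}. In particular $\mathcal K_c\in H^1_{loc}$. A point has zero capacity, so \eqref{node} holds across the origin.

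Finally, Plancherel's theorem on $\Re z=\frac12$ gives $\rho,\ r\rho'\in L^2$.
\end{proof}

\subsubsection{Determination of the scattering phases}

On the line $z=\frac12+i\tau$ we have $|\tan\frac{\pi z}2|=1$ and $|2\Gamma(z)\cos\frac{\pi z}2|^2=2\pi$. Therefore
\begin{equation}\label{U}
Z(z)=2\Gamma(z)\cos\tfrac{\pi z}2\;U(\tau),\qquad U(\tau)=\big(\Pi+\tan\tfrac{\pi z}2\,\Pi'\big)F(z),
\end{equation}
where $U$ is unitary, $U(+\infty)=I$ and $U(-\infty)=S$. Let $\Theta_v$ be the increment of $\arg\det U(\tau)$ as $\tau$ runs from $+\infty$ to $-\infty$.

\begin{proposition}\label{P-phase}
For every vertex,
\begin{equation}\label{Theta}
\Theta_v=-\frac{\pi d}2+\frac\pi3-\frac{\pi^2}6\sum_{j=1}^d\frac1{\alpha_j}.
\end{equation}
If all angles at $v$ are equal, then $S_v$ multiplies the vector $(e^{2\pi ipj/d})_{j=1}^d$ by
\begin{equation}\label{Gauss}
\exp\Big(\frac{i\pi(d-2)}4+\frac{2\pi ip^2}{d}\Big),\qquad p=0,\dots,d-1 .
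\end{equation}
\end{proposition}

\begin{proof}
Let $h$ be a branch of $\log\det F$ in the strip. Then $h(1+i\tau)-h(i\tau)=\log\det A(i\tau)$, with the real logarithm, because both sides vanish at infinity. Cauchy's theorem for the strip gives
\[
h(-i\infty)-h(+i\infty)=-i\int_\R\log\det A(i\tau)\,d\tau .
\]
The argument of $\tan\frac{\pi z}2$ decreases by $\pi$. Hence
\begin{equation}\label{Theta2}
\Theta_v=-\pi(d-1)-\int_\R\log\det A(i\tau)\,d\tau .
\end{equation}

The matrix $M(i\tau)$ is a periodic Jacobi matrix. Its determinant is the product of the moduli of its off-diagonal coefficients, times the trace of the monodromy minus $2$. The monodromy is that of the equation $h''=\tau^2h$ over the length $2\pi$. Thus
\[
\det M(i\tau)=(2\cosh2\pi\tau-2)\prod_j\frac{\tau}{\sinh\tau\alpha_j},
\]
which is also immediate for $d=1,2$. By \eqref{Apos}, $\det A(i\tau)$ is even in $\tau$, and for $\tau>0$
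\[
\det A(i\tau)=(1-e^{-2\pi\tau})^2\,\big(\tanh\tfrac{\pi\tau}2\big)^{d-2}\prod_j(1-e^{-2\alpha_j\tau})^{-1}.
\]
Now \eqref{Theta} follows from \eqref{Theta2} and the integrals
\[
\int_0^\infty\log(1-e^{-b\tau})\,d\tau=-\frac{\pi^2}{6b},\qquad
\int_0^\infty\log\tanh\frac{\pi\tau}2\,d\tau=-\frac\pi4 .
\]

Suppose that all angles equal $\alpha=2\pi/d$. Then $A$ is diagonal in the Fourier basis, and so is $F$ by uniqueness. For $\tau>0$ the $p$-th entry of $A(i\tau)$ is $(\cosh\alpha\tau-\cos p\alpha)/\sinh\alpha\tau$, multiplied by $\coth\frac{\pi\tau}2$ if $p=0$ and by $\tanh\frac{\pi\tau}2$ otherwise. Expanding the logarithm in powers of $e^{-\alpha\tau}$ gives
\[
I_p:=\int_0^\infty\log\frac{\cosh\alpha\tau-\cos p\alpha}{\sinh\alpha\tau}\,d\tau
=\frac{\pi^2-2(\pi-p\alpha)^2}{4\alpha}.
\]
The argument that led to \eqref{Theta2}, applied to one entry, gives the phase $-\frac\pi2-2I_p$ for every $p$. This is \eqref{Gauss}.
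\end{proof}

\begin{remark}
For $d=2$, formula \eqref{Gauss} gives free transmission along a line. For $d=1$ it gives the wave $\cos(r-\frac\pi8)$, in agreement with the sloping-beach phase in \cite{LPPS1} at the angle $\pi$. For $d=3$, an incoming wave sends exactly one third of its energy into each edge.
\end{remark}

\subsection{The limit problem on the graph}\label{S33}

Let $f\in L^2(\I;\C^2)$ have one component for each direction of each edge. Near a vertex we collect its components into vectors $f^{in}(r),f^{out}(r)\in\C^{d_v}$, where $r$ is the arc length from $v$. Matching with \eqref{K} leads to the operator
\begin{equation}\label{D}
D_kf=(-i\partial_sf^{\to},\,i\partial_sf^{\leftarrow}),\qquad f^{out}(0)=S_vf^{in}(0)\ \text{ at every vertex}.
\end{equation}
It is self-adjoint and has compact resolvent; see \cite{Ca99}. The group $e^{itD_k}$ translates along the edges and applies $S_v$ or $S_v^*$ when a vertex is crossed.

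Near $v$, an eigenfunction with eigenvalue $\mu$ has the form $f^{in}=c_ve^{-i\mu r}$, $f^{out}=S_vc_ve^{i\mu r}$. The vector $(c_v)\in\C^{2\mathsf m}$ is indexed by the ends of the edges, and it is a fixed vector of the unitary matrix
\[
\mathbb U_k(\mu)=e^{i\mu\mathbb L}\,X_k\bigoplus_vS_v .
\]
Here $\mathbb L$ is the diagonal matrix of the lengths. The unitary involution $X_k$ exchanges the two ends of each edge and inserts the Bloch factor. So the eigenvalues of $D_k$ are the roots of
\begin{equation}\label{secular}
\det\big(I-\mathbb U_k(\mu)\big)=0 .
\end{equation}

For all other real $\mu$ we define, following the trace formula of Kottos and Smilansky \cite{KS},
\begin{equation}\label{count}
\cn_k(\mu)=\frac{L\mu}\pi+c_\I-\frac1\pi\Im\tr\log\big(I-\mathbb U_k(\mu)\big),
\end{equation}
with the principal logarithm. Since $\sum_vd_v=2\mathsf m$ and $\sum_j\alpha_{v,j}=2\pi$, formula \eqref{Theta} gives
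\begin{equation}\label{cI}
c_\I=\frac{\mathsf m}2+\frac1{2\pi}\sum_v\Theta_v .
\end{equation}
In terms of the eigenphases $\phi_j\in(0,2\pi)$ of $\mathbb U_k(\mu)$, this means
\begin{equation}\label{count2}
\cn_k(\mu)=\mathsf m+\frac1{2\pi}\Big(2L\mu+\pi\mathsf m+\sum_v\Theta_v-\sum_j\phi_j\Big).
\end{equation}
As $\det X_k=(-1)^{\mathsf m}$, this number is an integer. The eigenphases increase strictly with $\mu$ because $\mathbb L>0$. Thus $\cn_k$ is a step function that jumps at each eigenvalue of $D_k$ by its multiplicity.

\begin{definition}\label{D-mu}
The eigenvalues of $D_k$ are numbered by
\[
\mu_n(k)=\inf\{\mu:\cn_k(\mu)\ge n\},\qquad n\in\mathbb Z .
\]
\end{definition}

These numbers are continuous in $k$. By \eqref{count}, $|\cn_k(\mu)-L\mu/\pi-c_\I|\le\mathsf m$. Hence $\mu_n=\pi n/L+\mathcal O(1)$, and every unit interval contains a bounded number of the $\mu_n$.

\section{Construction and justification of the approximation}\label{S4}

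\subsection{Approximation}

Let $\{f_n\}$ be an orthonormal basis of eigenfunctions of $D_k$. Their amplitudes $c_{n,v}$ are uniformly bounded. Write $\varsigma f=f^\to+f^\leftarrow$.

We first straighten the graph near each vertex. Let $\zeta_j$ be the coordinate of \S\ref{S31} for the $j$-th edge, oriented away from $v$. Choose a smooth partition of unity $\{\hat\kappa_j\}$ on the circle with $\hat\kappa_j=1$ near the support of $\kappa(\cdot-\theta_j)$, and put
\[
\Psi_v(x)=\sum_j\hat\kappa_j\big(\arg(x-v)\big)\,e^{i\theta_j}\zeta_j(x).
\]
Each $e^{i\theta_j}\zeta_j$ is a smooth map equal to $x-v+\mathcal O(|x-v|^2)$. Thus $\Psi_v$ is a $C^1$ diffeomorphism near $v$, and it maps $\I$ onto $\Xi$ preserving arc length. With $r=|\Psi_v|$,
\begin{equation}\label{G}
|I-G_{\Psi_v}|\le Cr,\qquad |I-G_{\Psi_v}|\le Cy^2\ \text{ on the support of each wave in \eqref{K}},
\end{equation}
where $y$ is the transversal coordinate of the corresponding edge. In case (S), $\Psi_v=x-v$.

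Fix a small $r_0$ and a smooth function $\chi$ with $\chi=1$ on $[0,r_0]$ and $\chi=0$ on $[2r_0,\infty)$. Put $\chi_v=\chi(|\Psi_v|)$ and $\chi_0=1-\sum_v\chi_v$. For $\mu=\mu_n\ge2$ define
\[
U_v=\mathcal K_{c_{n,v}}(\mu\Psi_v),\qquad
U_0=\kappa_0(y)\,e^{-\mu|y|}\,(\varsigma f_n)(s).
\]
The cut-off function $\kappa_0$ equals $1$ near $0$. It confines $U_0$ to strips along the edges, which are so thin that they are disjoint on the support of $\chi_0$. The approximation and its trace on $\I$ are
\begin{equation}\label{approx}
\mathfrak U_n=\chi_0U_0+\sum_v\chi_vU_v\in H^1_k,\qquad
q_n=\varsigma f_n+\sum_v\chi(r)\,\rho_v(\mu_nr)\,c_{n,v}.
\end{equation}

\subsection{Residuals and the bulk correction}

Put
\[
\mathfrak r_n(\varphi)=\mathfrak a[q_n,\varphi]-2\mu_n\langle q_n,\varphi\rangle,\qquad
\|\varphi\|_\mu^2=\|\varphi\|^2_{L^2(\I)}+\mu^{-1}\mathfrak a[\varphi,\varphi].
\]

\begin{proposition}\label{P-res}
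If $\mu_n,\mu_m\ge2$ and $|\mu_n-\mu_m|\le1$, then
\begin{gather}
|\mathfrak r_n(\varphi)|\le C\mu_n^{-\beta/2}\|\varphi\|_{\mu_n},\label{r1}\\
|\mathfrak r_n(q_m)|\le C\mu_n^{-\beta},\label{r2}\\
\langle q_n,q_m\rangle=\delta_{nm}+\mathcal O(\mu_n^{-1/2}).\label{r3}
\end{gather}
\end{proposition}

\begin{proof}
Write $\mu=\mu_n$. Products of waves with opposite directions integrate to $\mathcal O(\mu^{-1})$, and $\|\rho_v(\mu\,\cdot)\|_{L^2}=C\mu^{-1/2}$. This gives \eqref{r3}.

\textbf{1.} \emph{The residual in the plane.}
On the annulus $r_0\le r\le2r_0$, the waves in $U_v$ and $U_0$ coincide up to exponentially small terms. By \eqref{Kest}, the difference $g_v=U_v-U_0$ is $\mathcal O(\mu^{-a})$ there, together with all its derivatives on each side of the edges. The product rule gives
\begin{multline}\label{Rn}
\mathcal R_n(\psi):=\mathcal R(\mathfrak U_n,\psi)=\mathcal R(U_0,\chi_0\psi)+\sum_v\mathcal R(U_v,\chi_v\psi)\\
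+\sum_v\int\big(g_v\nabla\chi_v\cdot\nabla\bar\psi-\bar\psi\,\nabla g_v\cdot\nabla\chi_v\big)\,dx .
\end{multline}
The terms in the first line are given by \eqref{res-loc}, up to an exponentially small contribution from $\kappa_0$.

Define the \emph{bulk corrector} $w_n\in H^1_k$ by
\[
w_n|_\I=0,\qquad\int\nabla w_n\cdot\nabla\bar\psi\,dx=\mathcal R_n(\psi)\quad\text{whenever }\psi|_\I=0 .
\]
This problem is uniquely solvable by \eqref{trace}. We have $\mathcal Hq_n=\mathfrak U_n-w_n$, and therefore
\begin{equation}\label{rR}
\mathfrak r_n(\varphi)=\mathcal R_n(\mathcal H\varphi),\qquad
\mathfrak r_n(q_m)=\mathcal R_n(\mathfrak U_m)-\mathcal R_n(w_m).
\end{equation}

\textbf{2.} \emph{Case} (S).
Here $G_\Psi=I$. After an integration by parts, \eqref{Rn} reads $\mathcal R_n(\psi)=\int h_n\bar\psi\,dx$. The function $h_n$ vanishes for $r<r_0$. It is $\mathcal O(\mu^{-a})$ with all its derivatives on each side of the edges. Thus $\|w_n\|_{H^1}\le C\mu^{-a}$, and elliptic regularity gives $|\nabla w_n|\le C\mu^{-a}$ away from the vertices.

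Near a vertex, $w_n$ is harmonic in each sector and vanishes on its sides. Its sine expansion gives $|\nabla w_n|\le C\mu^{-a}r^{a-1}$. By Green's formula,
\[
\mathfrak r_n(\varphi)=-\int_\I[\partial_\nu w_n]\,\bar\varphi\,ds,
\]
where $[\partial_\nu w_n]$ is the sum of the two outward normal derivatives.

If $a>\frac12$, this sum is $\mathcal O(\mu^{-a})$ in $L^2(\I)$, which proves \eqref{r1}. If $a=\frac12$, it is $\mathcal O(\mu^{-1/2})$ in $L^{p'}(\I)$ for every $p'<2$. For the conjugate exponent $p\in(2,4)$, \eqref{trace} gives
\[
\|\varphi\|_{L^p}\le\|\varphi\|_{L^2}^{1-t}\|\varphi\|^t_{L^4}\le C\mu^{t/2}\|\varphi\|_\mu,
\]
and $t\to0$ as $p\to2$. So \eqref{r1} holds in this case too.

On the support of $h_n$ we have $\mathfrak U_m-w_m=U_0+\mathcal O_{L^2}(\mu^{-a})$, where $U_0$ is formed from $f_m$. Repeated integration by parts in $s$ shows that $\int h_n\bar U_0\,dx$ decays faster than any power of $\mu$. Now \eqref{rR} gives \eqref{r2}.

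\textbf{3.} \emph{Case} (C).
Here $a>\frac12$. By \eqref{Kest}, the gradient of $U_v$ is $\mathcal O(\mu^\epsilon r^{\epsilon-1})$ for $r\le1/\mu$. For $r\ge1/\mu$ it is $\mathcal O(\mu^{-a}r^{-a-1})$ plus $\mathcal O(\mu e^{-\mu|y|})$ on the support of each wave. With \eqref{G}, integration yields
\begin{gather*}
\int_{r<2r_0}|I-G_{\Psi_v}|^2|\nabla U_v|^2dx\le C\Big(\mu^{-2}+\mu^{-2a}\int_{1/\mu}^1r^{1-2a}dr\Big)\le C\mu^{-1-\beta},\\
\int_{r<2r_0}|I-G_{\Psi_v}|\,|\nabla U_v|^2dx\le C\Big(\mu^{-1}+\mu^{-2a}\int_{1/\mu}^1r^{-2a}dr\Big)\le C\mu^{-1}.
\end{gather*}
The same bounds hold for $U_0$. The second one also holds with $\chi_v\mathfrak U_m$ or $\chi_0\mathfrak U_m$ in place of $U_v$ or $U_0$.

The first bound and \eqref{Rn} give $|\mathcal R_n(\psi)|\le C\mu^{-(1+\beta)/2}\|\psi\|_{H^1}$. Since $\|\mathcal H\varphi\|_{H^1}\le C\mu^{1/2}\|\varphi\|_\mu$, we obtain \eqref{r1}. We also obtain $|\mathcal R_n(w_m)|\le C\mu^{-1-\beta}$.

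The second line of \eqref{Rn} is at most $C\mu^{-a}\|\psi\|_{W^{1,1}}$, and $\|\mathfrak U_m\|_{W^{1,1}}\le C$. So the second bound and the Cauchy--Schwarz inequality give $|\mathcal R_n(\mathfrak U_m)|\le C(\mu^{-1}+\mu^{-a})$. As $\beta\le\min\{1,a\}$, this proves \eqref{r2}.
\end{proof}

\subsection{Completeness of the approximations}

Proposition~\ref{P-res} produces eigenvalues of $\mathcal N_k$ near the numbers $2\mu_n$. It does not show that there are no others. The corrections $\rho_v(\mu_nr)$ in \eqref{approx} have norms of order $n^{-1/2}$, which just fail to be square summable, so they can change the count. The next result measures this change.

\begin{proposition}\label{P-ind}
Fix $k$ and a number $\mu_\circ\ge2$ that is not an eigenvalue of $D_k$. Let $P$ be the spectral projection of $D_k$ for $(\mu_\circ,\infty)$. The map $f_n\mapsto q_n$ extends to a bounded operator $\hat J:\Ran P\to L^2(\I)$. The operators $\hat J^*\hat J-I$ and $\hat J\hat J^*-I$ are compact, and
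\[
\ind\hat J=-\cn_k(\mu_\circ).
\]
\end{proposition}

\begin{proof}
We write $\equiv$ for equality modulo compact operators. We use two classical facts \cite{Co75} about continuous matrix functions $\eta$ and $m$ on $[-\infty,\infty]$. If $\eta$ is scalar, then $[\eta(t),m(-i\partial_t)]$ is compact. If both functions vanish at $\pm\infty$, then $\eta(t)\,m(-i\partial_t)$ is compact.

\textbf{1.} \emph{The operator on a star.}
Let $U$ be any continuous unitary matrix function on $[-\infty,\infty]$ with $U(+\infty)=I$, and put $S=U(-\infty)$. Define $Z$ and $\tilde\rho$ on $\Re z=\frac12$ by the first formula in \eqref{U} and by \eqref{rho}. Then
\[
\tilde\rho=\Gamma(z)\big(e^{-i\pi z/2}(U-I)+e^{i\pi z/2}(U-S)\big)
\]
is continuous and tends to $0$ as $\tau\to\pm\infty$.

We unfold the star by the unitary map $Y:L^2(\Xi;\C^2)\to L^2(\R;\C^d)$ given by
\[
(Yf)(x)=f^{in}(-x)\ \text{ for }x<0,\qquad(Yf)(x)=S^*f^{out}(x)\ \text{ for }x>0 .
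\]
It turns \eqref{D} into $-i\partial_x$. Let $P_\pm$ be the projections onto positive and negative frequencies in $L^2(\R)$. With the unitary Fourier transform $\hat g$, put
\[
(Tg)(r)=\frac1{\sqrt{2\pi}}\int_0^\infty\rho(\mu r)\,\hat g(\mu)\,d\mu,\qquad W=\varsigma Y^{-1}P_++T .
\]
Here $T$ is understood through the Mellin transform. It is bounded, with norm $(2\pi)^{-1/2}\sup\|\tilde\rho\|$.

The function $Wg$ has the Mellin transform $(2\pi)^{-1/2}Z(z)\,\widetilde{(\hat g)}(1-z)$, and $(2\pi)^{-1/2}Z$ is unitary on $\Re z=\frac12$. Hence
\begin{equation}\label{WW}
WW^*=I,\qquad W^*W=P_+ .
\end{equation}
On each half-line $\pm x>0$, the operator $T$ is a Mellin multiplier whose symbol is continuous and vanishes at infinity. In the variable $t=\log r$, the classical facts give two properties. First, $T$ commutes modulo compact operators with cut-off functions of $r=|x|$; the same is true of $P_+$, and hence of $W$. Second, $\eta T\equiv0$ and $T\eta\equiv0$ if $\eta$ has compact support away from the origin.

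\textbf{2.} \emph{The operator on the graph.}
Choose such a function $U_v$ at every vertex, and form $D_k$ with the matrices $U_v(-\infty)$. Let $P$ be its spectral projection for $(\mu_\circ,\infty)$, where for now $\mu_\circ$ is any real number that is not an eigenvalue. Put
\[
J=\Big(\varsigma+\sum_v\chi_vT_vY_v\chi_v\Big)P .
\]
Take a finite smooth partition $\sum\eta^2=1$ on $\I$ with two kinds of members. A member of the first kind is a function of $r$ that equals $1$ near a vertex $v$ and is supported in $r<r_0$. A member of the second kind is supported inside an edge.

Let $\phi$ be a smooth function with limits $0$ and $1$ at $-\infty$ and $+\infty$, whose Fourier transform is supported in a sufficiently short interval around $0$. Then $P\equiv\phi(D_k)$. Since $e^{itD_k}$ acts by translation, for $\eta$ of the first kind we have exactly
\begin{equation}\label{fps}
\eta\,\phi(D_k)=\eta\,Y_v^{-1}\phi(-i\partial_x)Y_v\chi_v .
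\end{equation}
Hence $\eta P\equiv\eta Y_v^{-1}P_+Y_v\chi_v\equiv P\eta$. Because $T_vP_+=T_v$, it follows that
\[
\eta J\equiv\eta\,W_vY_v\chi_v\equiv J\eta .
\]
By \eqref{WW}, $\eta^2JJ^*\equiv\eta^2$ and $J^*J\eta^2\equiv P\eta^2$.

For $\eta$ of the second kind, the terms with $T_v$ are compact. Locally $P\equiv\diag(P_+,P_-)$, and $J$ is equivalent to the row $(P_+,P_-)$. The same two relations follow. Summing over $\eta$ gives
\begin{equation}\label{JJ}
JJ^*\equiv I,\qquad J^*J\equiv P .
\end{equation}
In particular, $J$ is a Fredholm operator on $\Ran P$.

\textbf{3.} \emph{The index.}
Now let $U_v$ be the function \eqref{U}. For $R\in[0,\infty]$ put
\[
U_v^R(\tau)=U_v\big(\max\{-R,\min\{\tau,R\}\}\big)\,U_v(R)^{-1}.
\]
This family is continuous in the uniform norm and joins $I$ to $U_v$. Let $\Theta_v^R$ be the increment of $\arg\det U^R_v$. Let $D^R$, $P^R$ and $J^R$ be the operators of Step~2, and define $\cn^R$ by \eqref{count2} with $\Theta_v^R$ in place of $\Theta_v$. Consider the integer
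\[
\iota(R)=\ind\big(J^R|_{\Ran P^R}\big)+\cn^R(\mu_\circ).
\]
It does not depend on $\mu_\circ$. Indeed, when $\mu_\circ$ crosses an eigenvalue upwards, the first term drops and the second rises by its multiplicity.

The operator $\phi(D^R)$ is norm continuous in $R$ by \eqref{fps} and its analogue on the edges. For each $t$, the operator $e^{itD^R}$ is a polynomial in the vertex matrices and their adjoints. So $g(D^R)$ is norm continuous for every continuous $g$ that vanishes at infinity. It follows that $P^R$ and $J^R$ are norm continuous as long as $\mu_\circ$ is not an eigenvalue. The function $\cn^R(\mu_\circ)$ is then continuous as well. Therefore $\iota$ is constant on $[0,\infty]$.

At $R=0$ we have $S_v=I$ and $T_v=0$, and the edges decouple. Take a small $\mu_\circ>0$. The space $\Ran P^0$ is spanned by the functions $(e^{i\mu s},e^{-i\mu s})$ on single edges, with $\mu=\pi p/\ell_e$ and $p\ge1$. The operator $J^0$ maps them to $2\cos\mu s$. Only the constants on the edges are missed, so the index is $-\mathsf m$.

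The eigenphases are then $\mu_\circ\ell_e$ and $\mu_\circ\ell_e+\pi$, so \eqref{count2} gives $\cn^0(\mu_\circ)=\mathsf m$. Thus $\iota=0$. At $R=\infty$ we obtain $\ind J=-\cn_k(\mu_\circ)$.

\textbf{4.} \emph{Comparison of $J$ and $\hat J$.}
Extend $\chi$ evenly. Then $Y_v\chi_vf_n=\chi(x)e^{i\mu_nx}c_{n,v}$, and so
\[
(T_vY_v\chi_vf_n)(r)=\frac1{\sqrt{2\pi}}\int_0^\infty\hat\chi(\mu-\mu_n)\,\rho_v(\mu r)\,c_{n,v}\,d\mu .
\]
The function $\hat\chi$ decays rapidly and has integral $\sqrt{2\pi}$. By Proposition~\ref{P-node}, $\rho_v(\mu\,\cdot)$ and its $\mu$-derivative have $L^2$ norms $C\mu^{-1/2}$ and $C\mu^{-3/2}$. Hence $\|Jf_n-q_n\|\le C\mu_n^{-3/2}$. So $\hat J-J$ is a Hilbert--Schmidt operator on $\Ran P$, and the claims follow from \eqref{JJ} and Step~3.
\end{proof}

\subsection{Justification}

\begin{theorem}\label{thm}
Let assumptions {\bf A1} and {\bf A2} hold, and let $\beta$ be given by \eqref{beta}. Let $\mu_n(k)$ be the roots of \eqref{secular}, formed with the matrices of Definition~\ref{D-S} and numbered as in Definition~\ref{D-mu}. Then there is a constant $C$ such that
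\begin{equation}\label{main}
|\lambda_n(k)-2\mu_n(k)|\le C\,n^{-\beta}\qquad\text{for all }n\ge1\text{ and }k\in\R^2 .
\end{equation}
\end{theorem}

\begin{proof}
Put $\nu_n=2\mu_n(k)$, and let $\varphi_j$ be orthonormal eigenfunctions of $\mathcal N_k$. By \eqref{r1},
\begin{equation}\label{coef}
(\lambda_j-\nu_n)\langle q_n,\varphi_j\rangle=\mathfrak r_n(\varphi_j),\qquad
\sum_j\frac{|\mathfrak r_n(\varphi_j)|^2}{1+\lambda_j/\mu_n}\le C\mu_n^{-\beta}.
\end{equation}
Note that $1+\lambda/\mu_n\le3+|\lambda-\nu_n|/\mu_n$. If $Q'$ is the spectral projection of $\mathcal N_k$ for a set at distance at least $\delta$ from $\nu_n$, it follows that
\begin{equation}\label{off}
\|Q'q_n\|^2\le C\mu_n^{-\beta}\Big(\frac1{\delta^2}+\frac1{\delta\mu_n}\Big).
\end{equation}

By \S\ref{S33} there is a $g>0$, independent of $k$, such that every unit interval contains a point at distance at least $2g$ from all the $\nu_n$. Call a number $\Lambda$ \emph{regular} if its distance from all the $\nu_n$ is at least $g$. For regular $\Lambda$ put
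\[
\Delta(k,\Lambda)=\#\{j:\lambda_j(k)\le\Lambda\}-\cn_k(\Lambda/2).
\]

\textbf{1.} \emph{For fixed $k$, $\Delta(k,\Lambda)=0$ for all large regular $\Lambda$.}
Split $\Ran P$ into the spans of the $f_n$ with $\nu_n<\Lambda$ and with $\nu_n>\Lambda$. Split $L^2(\I)$ into the spectral subspaces of $\mathcal N_k$ for $[0,\Lambda]$ and for $(\Lambda,\infty)$. This writes $\hat J$ as a $2\times2$ block operator.

By \eqref{off}, the squared Hilbert--Schmidt norms of the two off-diagonal blocks add up to at most
\[
C\sum_{\mu_n>\mu_\circ}\mu_n^{-\beta}\Big(\frac1{|\Lambda-\nu_n|^2}+\frac1{|\Lambda-\nu_n|\,\mu_n}\Big).
\]
This tends to $0$ as $\Lambda\to\infty$ through regular values. For the first term, treat $\nu_n<\Lambda/2$ and $\nu_n\ge\Lambda/2$ separately. For the second, use dominated convergence.

Let $J_\Lambda$ be the high-frequency diagonal block. The high-frequency projections tend strongly to $0$, and $\hat J^*\hat J-I$ and $\hat J\hat J^*-I$ are compact. Hence $J_\Lambda^*J_\Lambda$ and $J_\Lambda J_\Lambda^*$ differ from the identity by $o(1)$ in norm. So $J_\Lambda$ is invertible for large $\Lambda$.

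The other three blocks have finite rank. The index of $\hat J$ is therefore the difference of the dimensions of the two low-frequency spaces:
\[
\ind\hat J=\cn_k(\Lambda/2)-\cn_k(\mu_\circ)-\#\{j:\lambda_j\le\Lambda\}.
\]
By Proposition~\ref{P-ind}, $\Delta(k,\Lambda)=0$.

\textbf{2.} \emph{Uniformity in $k$.}
Let $\Lambda<\Lambda'\le\Lambda+2$ be regular. Let $Q$ be the spectral projection of $\mathcal N_k$ for $(\Lambda,\Lambda']$, and let $\mathcal J=\{n:\Lambda<\nu_n<\Lambda'\}$. The set $\mathcal J$ has bounded size. By \eqref{r3} and \eqref{off},
\begin{equation}\label{gram}
\langle Qq_n,Qq_m\rangle=\delta_{nm}+o(1),\qquad n,m\in\mathcal J,
\end{equation}
as $\Lambda\to\infty$, uniformly in $k$. Hence $\operatorname{rank}Q\ge\#\mathcal J$ once $\Lambda\ge\Lambda_1$, with $\Lambda_1$ independent of $k$. Chaining such intervals shows that $\Delta(k,\cdot)$ is nondecreasing on the regular points beyond $\Lambda_1$.

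Given $k_0$, use Step~1 to choose $\Lambda_0\ge\Lambda_1$ with $\Delta(k_0,\Lambda_0)=0$. We may take it at distance more than $g$ from all $\nu_n(k_0)$, and different from all $\lambda_j(k_0)$. By continuity, $\Lambda_0$ is regular and $\Delta(k,\Lambda_0)=0$ for all $k$ near $k_0$. Monotonicity and Step~1 then give $\Delta(k,\Lambda)=0$ for all regular $\Lambda\ge\Lambda_0$.

The set of quasimomenta is compact modulo the dual lattice. So $\Delta$ vanishes beyond a threshold that does not depend on $k$.

\textbf{3.} \emph{The error estimate.}
Beyond this threshold, the eigenvalues of $\mathcal N_k$ in $(\Lambda,\Lambda']$ are exactly the $\lambda_n$ with $n\in\mathcal J$. By \eqref{gram}, the vectors $Qq_n$ form an almost orthonormal basis of $\Ran Q$. For $n,m\in\mathcal J$,
\[
\langle(\mathcal N_k-\nu_n)Qq_n,Qq_m\rangle
=\mathfrak r_n(q_m)-\sum_{\lambda_j\notin(\Lambda,\Lambda']}
\frac{\mathfrak r_n(\varphi_j)\,\overline{\mathfrak r_m(\varphi_j)}}{\lambda_j-\nu_m}.
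\]
The first term is $\mathcal O(\Lambda^{-\beta})$ by \eqref{r2}. In the sum, $(1+\lambda_j/\mu_m)/|\lambda_j-\nu_m|$ is bounded. So the sum is $\mathcal O(\Lambda^{-\beta})$ by \eqref{coef}.

In this basis, the matrix of $\mathcal N_k$ on $\Ran Q$ is thus $\diag(\nu_n)+\mathcal O(\Lambda^{-\beta})$. Its size is bounded and its eigenvalues are real. By Gershgorin's theorem, each connected group of discs contains as many eigenvalues as centers. Hence $|\lambda_n-\nu_n|\le C\Lambda^{-\beta}$ for $n\in\mathcal J$.

Every large $\nu_n$ lies in such an interval, and $\nu_n=2\pi n/L+\mathcal O(1)$. This proves \eqref{main} for large $n$. The remaining finitely many $n$ are covered by continuity in $k$.
\end{proof}

Let $\sigma_D=\bigcup_{n,k}\{2\mu_n(k)\}$ be the spectrum predicted by the graph.

\begin{corollary}\label{C1}
Let the assumptions of Theorem~\ref{thm} hold.
\begin{enumerate}
\item[(a)] For every $k$,
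\[
\lim_{\Lambda\to\infty}\frac1\Lambda\int_0^\Lambda\Big(\#\{j:\lambda_j(k)\le\lambda\}-\frac{L\lambda}{2\pi}\Big)d\lambda=c_\I .
\]
\item[(b)] If $\sigma_D\ne\R$, there are $\delta,R>0$ such that every interval $[\Lambda,\Lambda+R]$ with large $\Lambda$ contains an interval of length $\delta$ that does not meet $\sigma_\I$.
\item[(c)] If the edges are straight and there are no loose ends, the symmetric difference of $\sigma_\I$ and $\sigma_D\cap[0,\infty)$ has finite measure. So the gaps of $\sigma_\I$ either have finite total length or have positive lower density in $[0,\infty)$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) By \eqref{main}, we may replace the counting function by $\cn_k(\lambda/2)$. The last term of \eqref{count} is the boundary value of a bounded harmonic function in $\Im\mu>0$ that tends uniformly to $0$ as $\Im\mu\to\infty$. The Poisson integral changes averages over long intervals by $o(1)$. So this term has mean zero.

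(b) Suppose $2\mu_*\notin\sigma_D$. By compactness, $(I-\mathbb U_k(\mu_*))^{-1}$ is bounded uniformly in $k$. Hence $2\mu\notin\sigma_D$ whenever $e^{i\mu\mathbb L}$ is close enough to $e^{i\mu_*\mathbb L}$. By almost periodicity, this happens on an interval of fixed length inside every sufficiently long interval. Now apply \eqref{main}.

(c) The ranges of $\lambda_n(\cdot)$ and $2\mu_n(\cdot)$ are intervals. Their ends differ by $\mathcal O(n^{-\beta})$, and here $\beta>1$. The dichotomy follows from this and (b).
\end{proof}

\begin{corollary}\label{C2}
Let $\I$ be the regular honeycomb with side $\ell$, and let $p_1,p_2$ be shortest periods that form an angle of $\pi/3$. Put
\[
\gamma(k)=2\arcsin\frac{|1+e^{ik\cdot p_1}+e^{ik\cdot p_2}|}{2\sqrt3}\in\Big[0,\frac{2\pi}3\Big].
\]
Then, uniformly in $k$,
\begin{align*}
\ell\lambda_{3m}(k)&=2\pi m+\tfrac\pi6+\mathcal O(m^{-3}),\\
\ell\lambda_{3m+1}(k)&=2\pi m+\tfrac{5\pi}6-\gamma(k)+\mathcal O(m^{-3}),\\
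\ell\lambda_{3m+2}(k)&=2\pi m+\tfrac{5\pi}6+\g(k)+\mathcal O(m^{-3}).
\end{align*}
In particular, every third band has width $\mathcal O(m^{-3})$. There are infinitely many gaps whose lengths tend to $2\pi/(3\ell)$, and the gaps fill one third of the axis.
\end{corollary}

\begin{proof}
Here $\beta=3$, $L=3\ell$ and $c_\I=-\frac5{12}$. Put $\omega=e^{2\pi i/3}$. By \eqref{Gauss}, both vertices have
\[
S=e^{i\pi/4}\omega\big(I+(\bar\omega-1)\Pi\big).
\]
With $x=2\mu\ell$ and $\Phi=\diag(1,e^{ik\cdot p_1},e^{ik\cdot p_2})$, we have
\[
\tr\log(I-\mathbb U_k)=\tr\log(I-e^{ix}\Phi^*S\Phi S),
\]
because the odd powers of $\mathbb U_k$ have trace zero.

The ranges of $\Pi$ and $\Phi^*\Pi\Phi$ are spanned by unit vectors whose inner product has modulus $t=|\tr\Phi|/3$. On the orthogonal complement of these vectors, $\Phi^*S\Phi S=i\omega^2$. On their span, $\Phi^*S\Phi S/(i\omega^2)$ has determinant $\bar\omega^2$ and trace $\bar\omega(2-3t^2)=2\bar\omega\cos\gamma$. The case $t=1$ follows by continuity. So the eigenvalues are $i\omega^2$ and $i\omega e^{\pm i\gamma}$.

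The roots of \eqref{secular} are therefore $x=\frac\pi6$ and $x=\frac{5\pi}6\pm\gamma$ modulo $2\pi$. At $x=2\pi m+\frac{11\pi}6$, formula \eqref{count} gives $\cn_k=3m+2$, which fixes the numbering. Now apply Theorem~\ref{thm}.
\end{proof}

\section{Conclusion and perspectives}\label{S5}

\textbf{1.} At high frequency, the nonlocal problem \eqref{main-eq} reduces to the first-order problem \eqref{D} on the graph. Each junction enters through one unitary matrix that depends only on its angles. The shape of the faces away from the graph affects only the remainder. This gives a rigorous and general form of the reduction proposed in \cite{KK02}. Corollary~\ref{C2} accounts for very narrow bands of the kind seen in the computations of \cite{KK99}.

The constant $c_\I$ equals $-2$ times the sum of the corner terms $(\pi^2-\alpha^2)/(24\pi\alpha)$ in the heat trace of a polygon.

\smallskip

\textbf{2.} The results have limits. Assumption {\bf A1} excludes edges that meet tangentially. Assumption {\bf A2} excludes graphs that have both curved edges and loose ends. For a junction with unequal angles we have a closed formula for $\det S_v$, but the matrix itself is given by the factorization in Proposition~\ref{P-F}.

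We have not proved that the exponents \eqref{beta} are optimal. The lower bounds in \cite{GW} for the Steklov problem suggest that $2\pi/\alpha_*$ cannot be improved in general. In case (C) we expect any exponent below $1$ to be valid for all angles.

\smallskip

\textbf{3.} Theorem~\ref{thm} concerns walls of zero thickness. A natural next step is to let the frequency grow while the walls become thin. When the wavelength is comparable to the thickness, the shape of the node should enter the vertex conditions, as it does in the transport problem of \cite{MR}.

\end{document}
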